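# A short proof of the precise large deviation theorem for branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Buraczewski–Dyszewski theorem on the exact asymptotics of $\mathbb P(Z_n>e^{\rho n})$ for a branching process in random environment. It covers all cases of the theorem, including the existence and positivity of the constant. One exact identity reduces the tail asymptotics to the local limit theorem for a single random walk. The only other outside result used is the Marcinkiewicz–Zygmund inequality. A supplement shows that an $L\log L$ condition suffices when the tilting parameter is at most one.

## 1. Introduction

### The theorem

Let $Q_0,Q_1,\dots$ be i.i.d. random probability laws on $\{0,1,2,\dots\}$. Given this environment, let the variables $\xi_{k,i}$ be independent, with $\xi_{k,i}$ of law $Q_k$. The branching process is
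$$Z_0=1,\qquad Z_{k+1}=\sum_{i=1}^{Z_k}\xi_{k,i}.$$
Let $A_k$ be the mean of $Q_k$. Put $\Pi_{k,n}=A_k\cdots A_{n-1}$, with $\Pi_{n,n}=1$, and $\Pi_n=\Pi_{0,n}$. Write $Q,A,\xi$ for $Q_0,A_0,Z_1$.

Throughout, $A>0$ a.s. and $\log A$ is non-lattice, that is, not concentrated on any set $a\mathbb Z+b$. Let
$$\lambda(s)=\mathbb E A^s,\qquad \Lambda(s)=\log\lambda(s),\qquad \alpha_\infty=\sup\{s>0:\lambda(s)<\infty\}.$$
We fix $\alpha\in(0,\alpha_\infty)$ such that $\rho:=\Lambda'(\alpha)>0$, and write
$$\lambda=\lambda(\alpha),\qquad \sigma^2=\Lambda''(\alpha),\qquad \Lambda^*(\rho)=\alpha\rho-\Lambda(\alpha).$$

**Theorem 1** (Buraczewski and Dyszewski [2, Theorem 2.1]). *Assume:*

* **(H1)** *if $\alpha<1$, then $\mathbb E[A^{\alpha-1}\xi\log^+\xi]<\infty$ and $\mathbb E\big[\mathbb E(\xi^{\alpha/(\alpha-\delta)}\mid Q)^{\alpha-\delta}\big]<\infty$ for some $\delta\in(0,\alpha)$;*
* **(H2)** *if $\alpha=1$, then $\mathbb E\xi^{1+\delta}<\infty$ for some $\delta>0$;*
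* **(H3)** *if $\alpha>1$, then $\lambda(1)<\lambda(\alpha)$ and $\mathbb E\xi^{\alpha+\delta}<\infty$ for some $\delta>0$.*

*Then $c=\lim_{k\to\infty}\lambda^{-k}\,\mathbb E Z_k^\alpha$ exists, $0<c<\infty$, and*
$$\mathbb P(Z_n>e^{\rho n})\sim\frac{c}{\alpha\sigma\sqrt{2\pi n}}\,e^{-n\Lambda^*(\rho)}\qquad(n\to\infty).$$

The process may be supercritical, critical or subcritical. The further results of [2], on passage times and total population, are not treated here.

### Previous work

Kozlov [8] obtained such asymptotics for geometric offspring laws, and the general theorem is due to [2]. Integro-local versions, with the level varying over a range of slopes, were proved by Shklyaev [10] through random difference equations, and by Struleva and Prokopenko [12] in the supercritical case.

González, Minuesa, del Puerto and Vidyashankar [4] treat immigration and random control in critical and supercritical environments. For $\alpha>1$ they need only an offspring moment of order $\alpha$. Jiang and Vidyashankar [7] treat sums over several generations.

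The proofs in [2], [4] and [7] cut off an initial block of generations, of length of order $\log n$. They replace the later growth by the product of the means. They then apply a sharp estimate of the type of Petrov's theorem [9] to that product, at a level shifted by a random amount that grows with $n$. Both this shift and the replacement error must be controlled.

### What is new

Our proof has no such cut. It rests on the exact identity (5) below, in which one passes to the limit term by term. The table compares it with the proof in [2].

| Task | Section 3 of [2] | This paper |
|---|---|---|
| Passing from $\Pi_n$ to $Z_n$ | Cut at $K\log n$, a three-step truncation lemma, a union bound | Identity (5) and dominated convergence |
| Random walk input | Petrov's uniform theorem and a time-perturbed variant | The local limit theorem for one fixed walk |
| Moments of $Z_n$ | Uniform bounds for orders in $[\alpha,\alpha+\delta]$, by dyadic induction | Orders at most $\alpha$, by Jensen and Hölder |
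| $0<c<\infty$ | Theorems of Tanny [13] and Guivarc'h–Liu [5] | Proved directly in a few lines |

The complete proof of Theorem 1 is in Sections 3 and 4. The method also gives the following stronger statement, where $g$ denotes the $N(0,\sigma^2)$ density.

**Theorem 2.** *In place of* (H1)–(H3), *assume only that*

* *$\mathbb E[A^{\alpha-1}\xi\log^+\xi]<\infty$ if $\alpha\le1$;*
* *$\mathbb E\xi^\alpha<\infty$ and $\lambda(1)<\lambda(\alpha)$ if $\alpha>1$.*

*Then $c$ exists and $0<c<\infty$. Moreover, whenever $(x_n-\rho n)/\sqrt n\to u\in\mathbb R$,*
$$\sqrt n\,\lambda^{-n}e^{\alpha x_n}\,\mathbb P(Z_n>e^{x_n})\longrightarrow \frac{c\,g(u)}{\alpha}.\tag{1}$$

The asymptotic formula of Theorem 1 is (1) with $x_n=\rho n$. To our knowledge, the sufficiency of the $L\log L$ condition for $\alpha\le1$ is new.

**Sources of ideas.** Proposition 3 is a fixed-time analogue of Goldie's implicit renewal theorem [3], with the local limit theorem in place of the key renewal theorem. From Goldie we take the measurement of errors by differences of $\alpha$-th powers, and the plan of telescoping, smoothing and unsmoothing. Telescoping inside a test function is also Lindeberg's replacement method. The interpolating variables $Z_k\Pi_{k,n}$ appear in [2], and inside characteristic functions in [1]. The Marcinkiewicz–Zygmund inequality is applied to one generation as in [2]. Large initial populations are also used to prove positivity in [4], following Collamore and Vidyashankar.

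## 2. Two classical facts

Both facts concern only sums of i.i.d. real random variables. The letter $C$ denotes finite constants that may change from line to line.

**Local limit theorem** (Stone [11]). Let $S_m$ be a random walk with $S_0=0$ and non-lattice steps of mean $\rho$ and variance $\sigma^2\in(0,\infty)$. Fix $h>0$ and put $f_m(x)=\mathbb P(x<S_m\le x+h)$. Then, as $m\to\infty$,
$$\sup_{x}\Big|\sqrt m\,f_m(x)-h\,g\Big(\frac{x-\rho m}{\sqrt m}\Big)\Big|\to0.\tag{2}$$
In particular, $f_m(x)\le C/\sqrt{m+1}$ for all $m\ge0$ and all $x$.

We use this for the step law $\lambda^{-1}\mathbb E[A^\alpha;\log A\in\cdot\,]$. It has mean $\Lambda'(\alpha)=\rho$ and variance $\Lambda''(\alpha)=\sigma^2$. It is non-lattice because it is equivalent to the law of $\log A$. For this walk,
$$f_m(x)=\lambda^{-m}\,\mathbb E\big[\Pi_m^\alpha;\ x<\log\Pi_m\le x+h\big].$$

**Marcinkiewicz–Zygmund inequality** (see [6, §3.8]). Let $p>1$ and $\kappa=\max(1/p,1/2)<1$. If $X_1,X_2,\dots$ are i.i.d. with mean $a$, then
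$$\|X_1+\dots+X_z-za\|_p\le C_p\,z^{\kappa}\,\|X_1\|_p,\tag{3}$$
where $C_p$ depends only on $p$.

## 3. From moments to tails

This section does not use branching. Let $Z_0,Z_1,\dots$ be any nonnegative random variables such that, for each $k$, the vector $(Z_0,\dots,Z_k,A_0,\dots,A_{k-1})$ is independent of $(A_k,A_{k+1},\dots)$. Put
$$Y_k=Z_k^\alpha,\qquad Y_k'=(A_{k-1}Z_{k-1})^\alpha,\qquad m_k=\lambda^{-k}\,\mathbb E Y_k,\qquad d_k=\lambda^{-k}\,\mathbb E|Y_k-Y_k'|,$$
with $Y_0'=0$ and $m_{-1}=0$. Since $\lambda^{-k}\mathbb E Y_k'=m_{k-1}$, we have $|m_k-m_{k-1}|\le d_k$ whenever $m_{k-1}$ is finite.

**Proposition 3.** *If $\sum_k d_k<\infty$ and $kd_k\to0$, then $m_k$ has a finite limit $c$, and (1) holds.*

*Proof.* The limit exists because $|m_k-m_{k-1}|\le d_k$. Fix $h>0$ and define the ramp function
$$\varphi_x(y)=\int_0^y\mathbf 1\{x<\alpha^{-1}\log v\le x+h\}\,dv,\qquad y\ge0 .$$

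**The identity.** The change of variable $v\mapsto v\Pi_m^\alpha$ and Fubini's theorem give
$$\begin{aligned}\mathbb E\,\varphi_x(y\Pi_m^\alpha)&=\int_0^y\mathbb E\big[\Pi_m^\alpha;\ x<\alpha^{-1}\log v+\log\Pi_m\le x+h\big]\,dv\\&=\lambda^m\int_0^y f_m(x-\alpha^{-1}\log v)\,dv .\end{aligned}\tag{4}$$
Since $Y_k'\Pi_{k,n}^\alpha=Y_{k-1}\Pi_{k-1,n}^\alpha$ for $k\ge1$, and $\varphi_x(0)=0$, we have the telescoping sum
$$\varphi_x(Y_n)=\sum_{k=0}^n\big[\varphi_x(Y_k\Pi_{k,n}^\alpha)-\varphi_x(Y_k'\Pi_{k,n}^\alpha)\big].$$
The product $\Pi_{k,n}$ is independent of $(Y_k,Y_k')$ and has the law of $\Pi_{n-k}$. So (4) yields, with oriented integrals,
$$\boxed{\ \lambda^{-n}\,\mathbb E\,\varphi_x(Y_n)=\sum_{k=0}^n\lambda^{-k}\,\mathbb E\int_{Y_k'}^{Y_k}f_{n-k}(x-\alpha^{-1}\log v)\,dv .\ }\tag{5}$$

**The limit.** Take $x=x_n$, multiply (5) by $\sqrt n$, and call the resulting $k$-th term $I_{n,k}$.

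Fix $k$. By (2), the integrand $\sqrt n\,f_{n-k}(x_n-\alpha^{-1}\log v)$ is bounded uniformly in $n$ and $v$, and it tends to $hg(u)$ for every $v>0$. Since $\mathbb E|Y_k-Y_k'|<\infty$, dominated convergence gives
$$I_{n,k}\to h\,g(u)\,(m_k-m_{k-1}).$$

For all $k\le n$ we also have $|I_{n,k}|\le Cd_k\sqrt{n/(n-k+1)}$. The terms with $k\le n/2$ are therefore dominated by the summable sequence $2Cd_k$. The remaining terms contribute at most $2Cn\sup_{k>n/2}d_k\to0$, because $\sum_{j=1}^n j^{-1/2}\le2\sqrt n$. Hence
$$\sqrt n\,\lambda^{-n}\,\mathbb E\,\varphi_{x_n}(Y_n)\to c\,h\,g(u).\tag{6}$$

**Removing the ramp.** The function $\varphi_x$ is nondecreasing. It vanishes up to $e^{\alpha x}$ and equals $e^{\alpha x}(e^{\alpha h}-1)$ from $e^{\alpha(x+h)}$ on. Thus
$$\frac{\varphi_x(Y_n)}{e^{\alpha h}-1}\ \le\ e^{\alpha x}\,\mathbf 1\{Z_n>e^x\}\ \le\ \frac{\varphi_{x-h}(Y_n)}{1-e^{-\alpha h}} .$$
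Take expectations and apply (6) to the sequences $x_n$ and $x_n-h$. All limit points of the left side of (1) then lie between
$$\frac{c\,h\,g(u)}{e^{\alpha h}-1}\quad\text{and}\quad\frac{c\,h\,g(u)}{1-e^{-\alpha h}}.$$
Letting $h\downarrow0$ proves (1). ∎

## 4. Proof of Theorem 1

We return to the branching process, which has the independence property of Section 3. By Proposition 3, it suffices to show that $d_k$ decays geometrically and that $c>0$.

**One generation.** There is $p>1$ with $p\ge\alpha$ such that
$$\mathbb E\big[\mathbb E(\xi^p\mid Q)^{\alpha/p}\big]<\infty .$$
Indeed, take $p=\alpha/(\alpha-\delta)$ under (H1), $p=1+\delta$ under (H2) (using Jensen's inequality), and $p=\alpha$ under (H3).

For an integer $z\ge0$, let $T_z=\xi_{0,1}+\dots+\xi_{0,z}$. Applying (3) conditionally on $Q$ gives
$$\mathbb E|T_z-zA|^\alpha\le\mathbb E\big[\mathbb E(|T_z-zA|^p\mid Q)^{\alpha/p}\big]\le Cz^{\kappa\alpha}.$$
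It follows that, for every $\beta<\alpha$ close enough to $\alpha$,
$$\mathbb E|T_z^\alpha-(zA)^\alpha|\le Cz^\beta,\qquad z=0,1,2,\dots\tag{7}$$
For $\alpha\le1$ this holds because $|x^\alpha-y^\alpha|\le|x-y|^\alpha$. For $\alpha>1$, use $|x^\alpha-y^\alpha|\le\alpha|x-y|(x+y)^{\alpha-1}$ and Hölder's inequality. They bound the left side of (7) by
$$\alpha\,\|T_z-zA\|_\alpha\,\big(2z\|\xi\|_\alpha\big)^{\alpha-1}\le Cz^{\kappa+\alpha-1}.$$

The variable $Z_k$ is independent of $(Q_k,\xi_{k,1},\xi_{k,2},\dots)$. Conditioning on $Z_k$ and using (7), we obtain
$$d_{k+1}\le C\lambda^{-k}\,\mathbb E Z_k^\beta .\tag{8}$$

**The case $\alpha>1$.** Given the environment, $Z_k$ has mean $\Pi_k$. Hence $\mathbb EZ_k=\lambda(1)^k$, and $m_k\ge1$ by Jensen's inequality.

Take $\beta=\theta+(1-\theta)\alpha$ with $\theta>0$ small, and put $q=(\lambda(1)/\lambda)^\theta<1$. By (8) and Hölder's inequality,
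$$d_{k+1}\le C\lambda^{-k}(\mathbb EZ_k)^\theta(\mathbb EZ_k^\alpha)^{1-\theta}=Cq^km_k^{1-\theta}\le Cq^km_k .$$
Thus $m_{k+1}\le(1+Cq^k)m_k$, so $(m_k)$ is bounded. Therefore $d_k=O(q^k)$, and $c\ge1$.

**The case $\alpha\le1$.** Since $\Lambda'(\alpha)>0$, we may choose $\beta$ so that $q=\lambda(\beta)/\lambda<1$.

Start the process from $N$ individuals. The bound (8) holds with the same $C$. Given the environment, $Z_k$ has mean $N\Pi_k$, so Jensen's inequality gives $\mathbb EZ_k^\beta\le N^\beta\lambda(\beta)^k$. Hence
$$d_{k+1}\le CN^\beta q^k .$$
For $N=1$ this is the required decay.

For general $N$ we have $m_0=N^\alpha$, so the limit $c_N$ of $m_k$ satisfies
$$c_N\ge N^\alpha-\frac{CN^\beta}{1-q},$$
which is positive for large $N$. The process with $N$ ancestors is a sum of $N$ one-ancestor processes in the same environment. Since $x\mapsto x^\alpha$ is subadditive, $c_N\le Nc$. Hence $c>0$, and Theorem 1 is proved. ∎

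## 5. Supplement: proof of Theorem 2

This section is not needed for Theorem 1.

For $\alpha>1$, Section 4 used only $\mathbb E\xi^\alpha<\infty$ and $\lambda(1)<\lambda$, so that case is already proved. Let $\alpha\le1$, and define
$$\varepsilon(t)=\lambda t^{-1/4}+2\,\mathbb E\big[A^{\alpha-1}\xi;\ \xi>A\sqrt t\,\big],\qquad t\ge1 .$$
This function is at most $3\lambda$ and decreases to $0$.

Moreover, $\sum_k\varepsilon(r^k)<\infty$ for every $r>1$. Indeed, the number of $k\ge0$ with $\xi>Ar^{k/2}$ is at most $C(1+\log^+\xi+\log^+(1/A))$. After multiplication by $A^{\alpha-1}\xi$ this is integrable, by the hypothesis and because
$$\mathbb E[A^{\alpha-1}\xi\log^+(1/A)]=\mathbb E[A^\alpha\log^+(1/A)]<\infty .$$

Let $z\ge1$. Given $Q$, split each summand of $T_z$ according to whether it exceeds $A\sqrt z$. The truncated summands have conditional variance at most $A^2\sqrt z$, so
$$\mathbb E\big(|T_z/z-A|\ \big|\ Q\big)\le Az^{-1/4}+2\,\mathbb E\big(\xi\,\mathbf 1\{\xi>A\sqrt z\}\ \big|\ Q\big).$$
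Since $|x^\alpha-a^\alpha|\le a^{\alpha-1}|x-a|$ for $x\ge0$ and $a>0$, we get, for all $t\ge1$ and $\beta\in(0,\alpha)$,
$$\mathbb E|T_z^\alpha-(zA)^\alpha|\le z^\alpha\varepsilon(z)\le\varepsilon(t)z^\alpha+3\lambda\,t^{\alpha-\beta}z^\beta .\tag{9}$$
For the last inequality, consider $z\ge t$ and $z<t$ separately. For $z=0$ both ends of (9) vanish.

Choose $\beta$ with $\lambda(\beta)<\lambda$, and then $r>1$ with $q=r^{\alpha-\beta}\lambda(\beta)/\lambda<1$. Start the process from $N$ individuals. Apply (9) conditionally on $Z_k$, with $t=\sqrt N\,r^k$, and use $\mathbb EZ_k^s\le N^s\lambda(s)^k$ for $s=\alpha$ and $s=\beta$. This gives
$$d_{k+1}\le\lambda^{-1}N^\alpha\,\varepsilon(\sqrt N\,r^k)+3N^{(\alpha+\beta)/2}q^k .\tag{10}$$

For $N=1$, the right side of (10) is summable and nonincreasing in $k$, hence $o(1/k)$. So Proposition 3 applies.

As $N\to\infty$, the sum over $k$ of the right side of (10) is $o(N^\alpha)$, by dominated convergence. Thus $c_N>0$ for large $N$, and $c\ge c_N/N>0$ as before. ∎
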